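# Transparent Haagerup–Izumi categories up to order nine: a proof by hand

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G=\mathbb Z/N$ with $N$ odd. The Haagerup–Izumi fusion ring has basis $\alpha^g$ and $\rho_g=\alpha^g\rho$ for $g\in G$, with $\alpha\rho=\rho\alpha^{-1}$ and $\rho^2=1+\sum_g\rho_g$. Put $d_\pm=(N\pm\sqrt{N^2+4})/2$. Huang and Lin proved the following classification [HL, Theorem 5.1]. Their $\zeta$ is our $d$.

**Theorem.** *Under the transparent constraints and $A_4$ tetrahedral invariance, the pentagon identity has exactly $2,8,16,24,48$ solutions for $N=1,3,5,7,9$. For $N=1$ they give the Fibonacci and Lee–Yang categories.*

*For $N=3,5,7$ they form four orbits of size $N-1$ under $\operatorname{Aut}G$. Two orbits have $d=d_+$ and are unitary; one is real and the other is not. The remaining two are their non-unitary Galois conjugates, with $d=d_-$. For $N=3$ the real unitary orbit is $\mathcal H_3$ and the non-real one is $\mathcal H_2$.*

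**Previous work.** The proof in [HL] is a machine computation of Gröbner bases, in 74 unknowns when $N=9$. I know of no other proof of the whole theorem.

Izumi [I] solved the subfactor (Q-system) case for $N=3,5$. Evans and Gannon solved it for $N=7,9$ [EG1], and solved the general case for $N\le5$ [EG2]. Huang [H] and Gannon, Schopieray and Yadav [GSY] constructed a Q-system solution for every odd $N$ from the double sine function. The latter also proved integrality at 2 and a Frobenius symmetry in characteristic two. By a finite-field enumeration they listed the subfactor-type solutions for $N\le43$. Radchenko and Wheeler [RW] proved 2-adic integrality for the related finite quantum dilogarithms.

**What is new.** We prove the whole theorem without machine computation.

- A Fourier duality, valid for every odd $N$, exchanges the $S_4$-invariant solutions with the solutions we call *symmetric* (§3).
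- For $N\le9$, every solution is of one of these two kinds (§5). This is the main new step, and it is what a list of Q-system solutions does not supply.
- The symmetric solutions can be counted from a few short equations (§6). For $N=9$, the trace of an operator of order five produces the second orbit from the first.

Lemma 4 and the solution in §7 come from [GSY, RW, H]. We include short proofs of both. The only outside results used in the classification are standard properties of the double sine and the classical hyperbolic beta integral.

The separate Theorem 5.2 of [HL], on $S_4$-invariant solutions up to $N=15$, is not reproved here, although its counts for $N\le9$ follow.

Throughout, $\delta_x$ is $1$ if $x=0$ and $0$ otherwise.

## 2. The equations

Draw an $F$-move as the flip of the diagonal $02$ to $13$ in a quadrilateral $0123$, with edges labelled by simple objects. Write $F_{0123}$ for its coefficient. The transparent constraints say the following.

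- $F=1$ if a side is invertible.
- Otherwise $F=d^{-1/2}$ if one diagonal is invertible, and $F=d^{-1}$ if both are.
- When the edges are $\rho_{\ell_{ij}}$, adding a constant to the three labels at a vertex does not change $F$.

As in [HL], the sign of $d^{1/2}$ is a gauge choice and is not counted. Since $N$ is odd, the last constraint means that
$$F_{0123}=T(\ell_{01}+\ell_{23},\ \ell_{02}+\ell_{13},\ \ell_{03}+\ell_{12}),\qquad T(a,b,c)=t(c-b,\ a-c,\ b-a),$$
for a function $t$ on triples with sum zero. Invariance under $A_4$ means that $t$ is invariant under rotation of its arguments, which we always assume. Define
$$t^\sigma(u_1,u_2,u_3)=t(u_1,u_3,u_2),\qquad \bar t(u)=t^\sigma(-u),\qquad t_k(m)=t\big(k,\ m-\tfrac k2,\ -m-\tfrac k2\big).$$
Then $t^\sigma_k(m)=t_k(-m)$ and $\bar t_k=t_{-k}$. *A bar never denotes complex conjugation.* Invariance under $S_4$ means $t=\bar t$. We call $t$ **symmetric** if $t=t^\sigma$.

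**Lemma 1.** *The pentagon identity is equivalent to $d^2=Nd+1$, $\sum_mt_0(m)=-1/d$, and*
$$\sum_m t_k(m+h)\,t_{-k}(m)=\delta_h-\delta_k/d,\tag{O}$$
$$\sum_m\prod_{i=1}^3t_{k_i}(m-s_i)=t\big(\tfrac k2+n\big)\,t^\sigma\big(\tfrac k2-n\big)-\delta_k/d.\tag{C}$$
*In (C), $k$ is a triple with sum zero and $n=(s_2-s_3,\ s_3-s_1,\ s_1-s_2)$.*

*Proof.* The pentagon identity is $F_{0234}F_{0124}=\sum F_{0123}F_{0134}F_{1234}$, summed over the label of $13$. Let $d_{ij}$ be $1$ for an invertible edge and $d$ otherwise. Write $F_{0123}=\sqrt{d_{02}}\sqrt{d_{13}}\,[0123]$. The weight $[0123]$ is $T/d$, $1/d$, $1/d$, $d^{-1/2}$ or $1$ according as $0,1,2,3$ or $6$ edges are invertible. It is invariant under even permutations. After renaming vertices, the pentagon reads
$$[P123][Q132]=\sum_{PQ}d_{PQ}\,[PQ23][PQ31][PQ12].$$
This equation has the rotational symmetry of a bipyramid with poles $P,Q$.

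Suppose an edge from a pole to the equator is invertible. By symmetry it is the original edge $01$. The equation is then $F_{0234}=F_{1234}$, which follows from the constraints.

Otherwise, shift labels at the vertices $1,2,3$ so that $Pi$ and $Qi$ carry $\rho_{x_i}$ and $\rho_{-x_i}$. Put $k_1=2(x_3-x_2)$, and cyclically. If $23$ carries $\rho_{-s_1}$ and $PQ$ carries $\rho_m$, then $[PQ23]=t_{k_1}(m-s_1)/d$. The edge $23$ can be invertible only when $k_1=0$. The edge $PQ$ can be invertible only when $k=0$, and it then contributes $d^{-3}$. The cases of $0,1,2,3$ invertible equatorial edges now give, respectively, (C), (O), the sum rule and $d^2=Nd+1$. ∎

The last three equations say that a flip is inverted by the flip back. So a solution with $d=d_+$ is unitary exactly when $\bar t$ is the complex conjugate of $t$. A solution with $d=d_-$ is never unitary, because $|1/d|>1$.

**Lemma 2.** *For every solution, $\nu(t)=\sum_gt(g,g,-2g)$ is a sum of fifth roots of unity.*

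*Proof.* This is the usual argument for Frobenius–Schur indicators. Take a pentagon with all sides $\rho_0$, and the vector space with basis the admissible labellings $(u,v)$ of $02,03$. Let $U$ flip $02$ and then renumber the vertices cyclically, so that $U(u,v)=\sum_wF_{0123}\,(v,w)$.

In $U^5$, the first three flips give the right side of the pentagon identity, and the last two invert its left side. Thus $U^5=1$. The trace of $U$ is $\sum_gT(0,2g,g)=\nu(t)$. ∎

## 3. Duality and reduction modulo two

Fix a primitive $N$th root of unity $\zeta$. On $G^2$ put
$$S(k,j)=\sum_mt_k(m)\zeta^{jm},\qquad \langle x,y\rangle=\zeta^{x_1y_2+x_2y_1},\qquad H_x(y)=S(x+y)S(x-y).$$
Given $d^2=Nd+1$, the sum rule and (O) are equivalent to
$$S(0)=-1/d,\qquad S(x)S(-x)=1\quad(x\ne0).\tag{R}$$

For triples with sum zero, put $j\wedge n=j_1n_2-j_2n_1$. This pairing is invariant under rotation. Multiply (C) by $\zeta^{j\wedge n}$ and sum over $n$. The left side becomes $\prod_iS(k_i,j_i)$. Write the three points $(k_i,j_i)$ as $2x,\ z-x,\ -z-x$. The first term on the right becomes
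$$\sum_{l,m}t_{x_1+l}\big(m+\tfrac{z_1}2\big)\,t_{x_1-l}\big(m-\tfrac{z_1}2\big)\,\zeta^{2x_2m-z_2l}.$$
By Fourier inversion, (C) is therefore equivalent to
$$S(2x)H_{-x}(z)=\frac1N\sum_yH_x(y)\langle y,z\rangle-\frac{N^2}d\,\delta_x\delta_z.\tag{H}$$
This is a form of the five-term relation in [RW].

**Lemma 3 (duality).** *If $t$ is a solution, so are $t^\sigma$, $\bar t$ and $\hat t(u)=\frac1N\sum_vt(v)\zeta^{u\wedge v}$, with the same $d$. The involution $t\mapsto\hat t$ exchanges symmetric and $S_4$-invariant solutions. It preserves unitarity and maps $\operatorname{Aut}G$-orbits to orbits.*

*Proof.* All three functions are invariant under rotation. They replace $S(k,j)$ by $S(k,-j)$, $S(-k,j)$ and $S(j,k)$. These substitutions preserve (R) and (H), because $H_x$ is even. Unitarity means that $d=d_+$ and $|S(x)|=1$ for $x\ne0$. Finally, scaling the argument of $t$ by $a$ scales that of $\hat t$ by $a^{-1}$. ∎

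Extend the 2-adic absolute value to an absolute value $\|\cdot\|$ on $\mathbb C$. Then $N$ and $d$ are units, and $d$ reduces to an element of $\mathbb F_4\setminus\mathbb F_2$.

**Lemma 4.** *All values of $S$ are units, so $t$ is integral. In the residue field,*
$$S(2x)=S(x)^4,\qquad t(2u)=t(u)^4.\tag{F}$$
*Two solutions with the same $d$ and the same reduction are equal.*

*Proof.* Take $z=0$ and $x\ne0$ in (H), and pair $y$ with $-y$:
$$N\,S(2x)S(-x)^2=S(x)^2+2\sum_{\{y,-y\},\ y\ne0}H_x(y).\tag{1}$$
Suppose $\|S(x)\|=r>1$ is maximal. The right side has size $r^2$ and the left side has size at most $1/r$, which is absurd. So $S$ is integral, and its values are units by (R). Reducing (1) gives the first formula in (F), which also holds at $x=0$. Fourier inversion gives the second.

Suppose two solutions have $0<\epsilon=\max\|S-S'\|<1$, with the maximum attained at $2x$. Squares of corresponding values differ by at most $\max(\|2\|\epsilon,\epsilon^2)<\epsilon$. So the left sides of (1) differ by exactly $\epsilon$ and the right sides by less. This is a contradiction. ∎

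In particular, to prove $t=t^\sigma$ or $t=\bar t$, it suffices to prove it in the residue field.

## 4. The Q-system condition

Put $\theta=1/(1-d)$. Then $1+N\theta=-1/d$ and $\theta^2-\theta=d\theta^2$. Izumi's Q-system condition is
$$t_0(m)=\delta_m+\theta.\tag{Q}$$
For a solution, it says that $S(0,j)=1$ for all $j\neq0$. Abbreviate $t(p,q)=t(-p-q,p,q)$.

**Lemma 5.** *Assume (O) and (Q), over $\mathbb C$ or the residue field. The cases of (C) in which some $k_i$ vanishes are together equivalent to*
$$t(u)\,\bar t(u)=d\theta^2\qquad(\text{all }u_i\ne0),\tag{J1}$$
$$t(p,q)\,t(r,s)=t(s,p)\,t(q,r)\qquad(p+q+r+s=0,\ \ p+q\ne0\ne q+r).\tag{J2}$$

*Proof.* For $k=0$, (C) reads $t(n)\bar t(n)=d\theta^2+e\theta+\delta_n$, where $e$ is the number of zero entries of $n$. This is (J1) if $e=0$, and it follows from (Q) otherwise.

For $k=(0,l,-l)$ with $l\neq0$, the left side of (C) is $t_l(n_3)t_{-l}(-n_2)+\theta\delta_{n_1}$. If $n_1=0$, the equation follows from (J1) and (Q). If $n_1\ne0$, it is (J2) with $p,q=-l/2\pm n_3$ and $r,s=l/2\mp n_2$. ∎

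**Lemma 6.** *A symmetric solution satisfies (Q). For $N=9$, a solution whose reduction satisfies (Q) is symmetric.*

*Proof.* Take $k=0$ and $s=(0,0,p)$ in (C), so that $\sum_mt_0(m)^2t_0(m-p)=t_0(p)^2-1/d$. If $t$ is symmetric, the Fourier transform at $j\ne0$ is
$$\big(S(0,j)-1\big)\sum_mt_0(m)^2\zeta^{jm}=0.$$
The sum reduces to the unit $S(0,j/2)^2$. This proves (Q).

For the second claim, work in the residue field. For $k=-p-q\neq0$ put $\psi(p,q)=t(p,q)/t(q,p)$. By (Q) and (J1), $\psi(0,q)=1$ and $\psi(p,q)\psi(-q,-p)=1$. By (J2) with $s=q$, $\psi(p,q)\psi(-p-2q,q)=1$. Hence $\psi(p,q)=\psi(p+k,q-k)$, and $\psi=1$ whenever $k$ generates $G$. Triples with all entries in $3G$ are constant or are covered by (Q). ∎

## 5. Every solution is symmetric or $S_4$-invariant

**Proposition 7.** *For $N=3,5,7,9$, every solution satisfies $t=t^\sigma$ or $t=\bar t$.*

For $k\neq0$, *row $k$* is the list $R(y)=t(k,y,-k-y)$, $0\le y<N$. Let $\bar R$ be the same list for $\bar t$. Then (O) says
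$$O_h:=\sum_yR(y+h)\bar R(y)=\delta_h.$$
By rotation invariance, $t=\bar t$ on triples with a zero entry, and $t=t^\sigma$ on triples with a repeated entry.

### The cases $N=3,5$

Every triple has a zero or a repeated entry. Row 1 is $(\alpha',\beta,\alpha)$ or $(\alpha',\beta,\gamma,\beta,\alpha)$. If $t\ne t^\sigma$, apply an automorphism of $G$ to get $\alpha\ne\alpha'$. In both cases $O_1-O_{-1}=(\alpha'-\alpha)(\beta-\bar\beta)$. For $N=5$ we also have $O_2-O_{-2}=(\alpha'-\alpha)(\gamma-\bar\gamma-\beta+\bar\beta)$. Hence $t=\bar t$.

### The case $N=7$

Work in the residue field. Row 1 is $(\alpha',\beta,c,\gamma,e,\beta,\alpha)$. By (F), all values lie in $\mathbb F_{64}$, the values $c,e,\bar c,\bar e$ lie in $\mathbb F_4$, and $\beta=\bar\gamma^4$, $\bar\beta=\gamma^4$. Put
$$A=\alpha+\alpha',\qquad \Gamma=\gamma+\bar\gamma,\qquad B=\beta+\bar\beta=\Gamma^4,$$
$$C=c+e,\qquad x=c+\bar c,\qquad \lambda=C+\bar C,\qquad \mu=e\bar c+\bar ec=\lambda c+Cx.$$
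We must show that $\lambda=0$, and that $A=C=0$ or $\Gamma=x=0$. Let $D_h=O_h+O_{-h}$. The equations $D_1=0$, $D_2=0$ and $D_1+D_2+D_3=0$ are
$$\begin{aligned}AB&=C(\bar\beta+\bar\gamma)+\bar C(\beta+\gamma),\\ AB&=xA+\lambda\alpha+\mu,\\ A(\Gamma+\lambda)&=C\Gamma+\lambda\gamma+\mu.\end{aligned}\tag{2}$$

**Suppose $\lambda=0$.** Then $(A+C)B=C\Gamma$ and $A(B+x)=Cx=(A+C)\Gamma$. If $\Gamma=0$, then $x=0$ or $A=C=0$, as required. If $\Gamma\ne0$ and $C=0$, then $A=0$. If $\Gamma C\ne0$, then $x\Gamma^2=1$, so $B=\Gamma=x$ and $Cx=0$, a contradiction.

**Suppose $\lambda\ne0$.** Divide $t$ by $\lambda\in\mathbb F_4$, and define all other letters from the rescaled function. Now $C+\bar C=1$ and $O_0=\lambda^{-2}$. Equations (2) hold with $1$ in place of $\lambda$ and determine the row:
$$c=Cx+\mu,\quad \alpha=A(B+x)+\mu,\quad \gamma=(A+C)\Gamma+A+\mu,\quad \beta=(A+C)B+A\Gamma+A+\mu.$$
The relation $\beta=\bar\gamma^4$ becomes
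$$(A+A^4)(B+1)+A\Gamma+B=0.\tag{3}$$
Put $u=C^2+C$ and $f=x^2+x$, both in $\mathbb F_2$, and $m=\mu\Gamma+\mu^2+\mu$. Substitution gives
$$\begin{aligned}O_0&=(A^2+A+u)\Gamma^2+A\Gamma+u+m,\\ O_3&=A^2(B^2+\Gamma^2+\Gamma)+A(B^2+f+1)+u(B^2+B)+m,\\ E:=O_1+O_3&=(A\Gamma)^2+A\Gamma+AB+(f+1)A^2+fA+u(B^2+\Gamma).\end{aligned}$$

Let $\omega\in\mathbb F_4\setminus\mathbb F_2$ and $\xi^3=\omega$. Write $A=p+a_1\xi+a_2\xi^2$ and $\Gamma=q+g_1\xi+g_2\xi^2$ with coefficients in $\mathbb F_4$. Taking traces to $\mathbb F_2$ in $E=0$ and in (3) gives $\operatorname{tr}A=\operatorname{tr}AB=\operatorname{tr}\Gamma$. Thus $p+q\in\mathbb F_2$. Equation (3) says
$$(p+\omega)g_1=\omega(q+\omega)a_1,\qquad(p+\omega^2)g_2=\omega^2(q+\omega^2)a_2,\qquad(p+1)q=a_1g_2+\omega^2a_2g_1.$$
These exclude $(p,q)=(0,1)$ and force $a_1a_2=0$ for the other pairs in $\mathbb F_2^2$. We may square all the data, and may replace $\xi$ by $\omega\xi$. This leaves five cases, and each is impossible.

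1. **$A=p+\xi$, $\Gamma=p+\omega\xi$, with $p\in\mathbb F_2$.** The coefficients of $\xi$ and $\xi^2$ in $E$ are $1+p+f+u\omega$ and $p\omega+f+u\omega$. Their sum is nonzero.

2. **$A=1+\xi$, $\Gamma=\xi$.** The coefficient of $\xi^2$ in $O_3$ is $1+u\omega^2\ne0$.

3. **$A=\omega+\omega^2\xi^2$, $\Gamma=\omega^2+\xi$.** The coefficients of $1$ and $\xi$ in $E$ are $f+u$ and $(f+1)\omega^2+u$. They cannot both vanish.

4. **$A=\omega^2+\xi+s\xi^2$, $\Gamma=\omega^2+\omega\xi+(s+1)\xi^2$, with $s\in\mathbb F_4$.** Put $j=s^2+s+1\in\mathbb F_2$. Then $A\Gamma=s+\omega j\xi+\xi^2$ and $AB=\omega^2+j\xi+(s+1)\xi^2$. The constant term of $E$ gives $u=j+f$. The coefficient of $\xi^2$ is then $1+\omega f+s(j+1)$, which forces $j=0$, $f=u=1$ and $s=\omega^2$. The coefficient of $\xi$ is then $\omega^2\ne0$.

5. **$(A,\Gamma)=(1,0)$, $(0,0)$ or $(1,1)$.** The first gives $E=1$. For the others, $O_0+O_3$ equals $u$ or $f$ respectively, so this element and $\lambda$ are both $1$. Then $O_3=0$ gives $\alpha\alpha'=\mu^2\in\mathbb F_2$ when $A=0$. It gives $\mu=0$ and $\alpha\alpha'=1$ when $A=1$. But by (F), $t_0$ is constant on the nonzero squares and on the nonsquares, with values $\alpha,\alpha'$. The sum rule and (O) at $k=0$ then give $\alpha\alpha'=(1+A)/d$, a contradiction.

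### The case $N=9$

Again work in the residue field. Write $z^*=z^{64}$ and $[z]=z+z^*$, and let $\operatorname{Tr}$ be the trace from $\mathbb F_{4096}$ to $\mathbb F_{16}$. By (F) and (R), $S(-x)=S(x)^*$, and $S(x)\in\mu_{65}$ for $x\ne0$. Here $\mu_n$ is the group of $n$th roots of unity. At the nonzero points of $M=(3G)^2$ the values lie in $\mu_5$. Put $\omega=\zeta^3$.

Since 2 is a primitive root modulo 13, the only $\mathbb F_2$-linear relation on $\mu_{13}$ is that its elements sum to zero. So $\Pi=\operatorname{Tr}\mu_{13}$ has five elements, and their only relation is that they sum to zero. In particular:

> A sum of three elements of $\Pi$ is nonzero. If $\vartheta\in\mu_{13}$ and $\operatorname{Tr}\vartheta\in\mathbb F_4$, then $\vartheta=1$.

**Step 1: the values on $M$.** Let $y_0=(1,\pm1)$. The sum of $S$ over $y_0+M$ is $3\sum t(u)\zeta^{\pm(u_2-u_3)/2}$, taken over $u\equiv(1,1,1)\bmod3$. Rotating $u$ multiplies this sum by a primitive cube root of unity, so it vanishes. Summing (H) therefore gives
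$$\sum_{x,z\in M}S(2x)S(z-x)S(-z-x)\langle y_0,z\rangle=1/d.$$
For $z\neq0$ the three points form an affine line in $M\cong\mathbb F_3^2$. Each line has total coefficient $6$ if it is orthogonal to $y_0$, and $-3$ otherwise.

Choose a generator $\varrho$ of $\mu_5$ and put $\tau(n)=[\varrho^n]$. Then $\tau(n)\in\mathbb F_4\setminus\{1\}$, and $\tau(m+n)+\tau(m-n)=\tau(m)\tau(n)$. Write
$$S(0,3)=\varrho^a,\qquad S(3,0)=\varrho^b,\qquad S(3,\pm3)=\varrho^{v\pm w}.$$
Our two identities become
$$\tau(a)^2+\tau(b)^2+\tau(v)^2\tau(w)^2+\tau(b+2v)+\tau(a+2w)+\tau\big(b-v\pm(w-a)\big)=1.$$
Their sum is $\tau(b-v)\tau(w-a)=0$. Duality exchanges $(a,w)$ with $(b,v)$, so we may assume $w=a$. Then
$$\tau(v)^2\tau(a)^2=1+\tau(b)^2+\tau(b+2v)+\tau(b-v).$$
If $v=0$, this gives $\tau(b)=1$, which is impossible. So choose $\varrho$ to make $v=1$. For $b=0,1,2,3,4$ the right side is $0,\ 1,\ \tau(1)^2,\ 0,\ \tau(1)^2$. Thus either $a=0$ and $b\in\{0,3\}$, or $(a,b)=(\pm2,1)$. In the second case we may assume $a=2$, by passing to $t^\sigma$.

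**Step 2: $a=0$ and $S(0,1)\in\mu_5$.** For $0\neq x\in M$ put $h_i=\operatorname{Tr}H_x(3i,1)$. By (F), this is the sum of $H_x(3i,j)$ over $j=1,4,7$. Sum (H) against $\zeta^{-z_1}$, first over $z\in M$ and then over $z\in(0,1)+M$. This gives
$$S(x)(h_0+h_1+h_2)=H_{-x}(0)+\sum_{j\in3G}H_{-x}(3,j),\tag{4}$$
$$S(x)(h_0+\omega h_1+\omega^2h_2)=h_0^*+\omega^2h_1^*+\omega h_2^*.\tag{5}$$

Take $x=(0,3)$. For $y=(3i,1)$ we have $H_x(y)=S(4y)S(2y)=S(y)^{20}\in\mu_{13}$, so $h_i\in\Pi$. If $(a,b)=(2,1)$, the right side of (4) is $\varrho+\varrho+\varrho^2+\varrho^2=0$, which is impossible. Hence $a=0$ and $S(x)=1$.

Now (4) gives $h_0+h_1+h_2=\tau(b-1)\in\mathbb F_4$. Adding (5) to its image under $*$ gives $[h_1+h_2]=0$. So $h_0\in\mathbb F_4$, and $s:=S(0,1)$ lies in $\mu_5$.

**Step 3: $s=1$.** Put $e_i=\operatorname{Tr}S(3i,1)$ and $\Delta=1/d+\varrho^b\neq0$. Rotation invariance gives $t_0(\pm3)=t_3(\pm3)$. By Fourier inversion this reads
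$$\Delta=\omega^{\mp1}(s+e_1)+\omega^{\pm1}(s+e_2)^*.$$
Hence $e_1=s+\Delta$ and $e_2=s+\Delta^*$.

Since $S(3,0)\ne S(3,3)$, one of $x=(3,0),(3,3)$ makes $X=S(x)\Delta^*+\Delta$ nonzero. For this $x$ we have $h_1=e_2/s$ and $h_2=se_1^*$. With $L=\omega/s+\omega^2s$, equation (5) becomes
$$LX=S(x)(h_0+1)+(h_0+1)^*.$$
Both $X$ and the right side satisfy $Z=S(x)Z^*$. Therefore $0=[L]=s+1/s$, and $s=1$.

By (F), the reduction now satisfies (Q). By Lemma 6, $t$ is symmetric. This proves Proposition 7. ∎

## 6. Counting symmetric solutions

In §7 we construct, independently of this section, a symmetric solution with $d=d_-$. An automorphism of $\mathbb C$ exchanging $d_+$ and $d_-$ matches the solutions for the two values. So we fix $d=d_+$ and know that one symmetric solution exists.

**Proposition 8.** *For $N=3,5,7$, the symmetric solutions form one free $\operatorname{Aut}G$-orbit, which is unitary and not real. For $N=9$ they form two free orbits.*

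*Proof.* Put $J=(d-1)t$ and $b_k=J(k,k)$. By §4, $J(0,0)=d-2$, and $J=-1$ on the other triples with a zero entry. Elsewhere $J\bar J=d$, and $\bar J(u)=J(-u)$. For an expression $z$ in these values, write $[z]=z+\bar z$. Rows now refer to $J$.

For $N\le7$ we show that there are at most $N-1$ solutions, that $\operatorname{Aut}G$ acts freely, and that no solution is real. They then form one orbit. Complex conjugation commutes with the cyclic group $\operatorname{Aut}G$, so it acts as the element $-1$ of order two. This is unitarity.

**$N=3$.** The equation $O_1=0$ says $[b_1]=1$. So $b_1$ is one of the two non-real roots of $X^2-X+d$, and $-1$ exchanges them.

**$N=5$.** The equation $O_2=0$ gives $[b_1]+[b_2]=d$. The equation $O_1=0$ and its image under doubling give $[b_1\bar b_2]=[b_1]-1$ and $[b_1b_2]=[b_2]-1$. Adding them gives $[b_1][b_2]=d-2$. Hence $[b_1]=(d\pm\sqrt{d+9})/2$.

Both values lie between $0$ and $4.5<2\sqrt d$. So $b_1$ is non-real and has at most four values. It determines $b_2$ through the linear equations above. Since $-1$ moves $b_1$, the action is free.

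**$N=7$.** Put $c=J(1,2)$ and $C=[c]$. Row 1 is $(-1,b_1,c,\bar b_4,c,b_1,-1)$, and (J2) gives $b_1b_2b_4=cd$. For $k=1,2,4$ put $p_k=[b_k]$ and $q_k=[c\bar b_k]$. The equations $O_3=O_1=0$ and their images under doubling are
$$q_k=p_{4k}+C-d,\qquad 1-p_k+q_k+Cp_{4k}-q_{4k}=0.$$
Therefore
$$(C+2)p_k=p_1+p_2+p_4-1.\tag{6}$$

Suppose all $p_k$ equal $p$. Then each $b_k$ is $b_1$ or $\bar b_1$. If two distinct values occurred, equality of the $q_k$ would give $c=\bar c$, while $b_1b_2b_4=cd$ would give $c\in\{b_1,\bar b_1\}$. This is absurd, so all $b_k$ agree and $c=b_1^3/d$. Thus $dC=p^3-3dp$, and $q_k=p^2-2d$ gives $C=p^2-p-d$. Together with (6), these yield
$$p^3-dp^2-2dp+d^2=0,\qquad p^3-p^2-(d+1)p+1=0.$$
Subtracting gives $p^2+p=d+1$, so $p$ is an algebraic integer. The second equation then becomes $2p^2=1$, a contradiction.

So the $p_k$ are not all equal, and (6) gives $C=-2$ and $\sum p_k=1$. Hence $c$ is one of the two non-real roots of $X^2+2X+d$. The numbers $c$ and $p_k$ determine the $b_k$ linearly. The relations $b_k\bar b_k=d$ become
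$$q_k^2+2p_kq_k+dp_k^2=4d(d-1),\qquad q_k=p_{4k}-d-2.$$
These are ellipses in the plane $\sum p_k=1$. They are distinct, because their quadratic parts are not invariant under cyclic permutation. So they have at most four common points. Doubling permutes the points that come from solutions in orbits of size three, so there are at most three such points. This gives at most six solutions. The action is free, since $-1$ moves $c$ and $2$ moves $(p_k)$.

**$N=9$.** Put $w=b_3$, $x=J(2,4)$, $y=J(8,7)$ and $z=J(5,1)$. Rows 3 and 1 are
$$(-1,z,x,w,x,z,-1,y,y),\qquad(-1,b_1,\bar y,z,b_4,z,\bar y,b_1,-1).$$
By (J2), $xyz=dw$ and $b_1/z=b_4/x=:\kappa$.

Pass to the residue field, with the notation of §5. By (F), the bar becomes $*$, $y=x^{16}$, $z=y^{16}$ and $\kappa\in\mu_5$. By Lemma 4, $x$ and $\kappa$ determine the solution.

Since $x^{65}=d$, we can write $x=d^2r\vartheta$ with $r\in\mu_5$ and $\vartheta\in\mu_{13}$. Put $\eta=\operatorname{Tr}\vartheta$, $n=\eta\eta^*$ and $e=\operatorname{Tr}x=d^2r\eta$. Then $w=d^2r^3$ and $\operatorname{Tr}(x\bar z)=d\eta^2$. In row 3, $O_3$ and $\operatorname{Tr}O_1$ give $ee^*=d+1+[w]$ and $ee^*=[we^*]$. That is,
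$$n=d\,(1+[r^2]),\qquad n=[r^2\eta^*].$$

The second equation excludes $\vartheta=1$. For $\vartheta\ne1$, expanding the periods gives $n=[\eta]\in\mathbb F_4\setminus\mathbb F_2$, so $\eta^2=n(\eta+1)$. Now $r^2\eta^*$ has the same norm and trace over $\mathbb F_4$ as $\eta$. So it equals $\eta^*$ or $\eta$, and the first equation leaves two cases:

| $n$ | $r$ | $e$ | $we^*$ | $[w]$ |
|---|---|---|---|---|
| $d$ | $1$ | $d^2\eta$ | $d\eta+d^2$ | $0$ |
| $d^2$ | $\eta^6$ | $\eta+1$ | $d\eta$ | $d$ |

Thus $\vartheta$ determines $x$. In row 1, $\operatorname{Tr}O_2$ and $\operatorname{Tr}O_1$ give
$$[\kappa(d+we^*+e)]=d+[e],\qquad[\kappa(d\eta^2+we^*+e)]=1+[we^*].$$
In both cases, the first equation and the sum of the two simplify to
$$[\kappa(1+\eta)]=n^2,\qquad[\kappa(1+\eta)^2]=d^2.$$
Equivalently, $[\kappa]=d$ and $[\kappa\eta]=d+n^2$. These determine $\kappa$, because $\eta\notin\mathbb F_4$.

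So a solution is determined by $\vartheta\in\mu_{13}\setminus\{1\}$. Doubling acts by $\vartheta\mapsto\vartheta^4$, which has order six. Hence there are at most two orbits. They are free and are distinguished by $n$.

It remains to see that both occur. From the table, $\nu(t)=(d-2+[w]+[\kappa e])/(d-1)$ reduces to $n$. Since $\sqrt{85}\notin\mathbb Q(e^{2\pi i/5})$, some automorphism of $\mathbb C$ fixes $d$ and squares the fifth roots of unity. By Lemma 2, it takes a solution with invariant $n$ to one with invariant $n^2\ne n$. ∎

## 7. One symmetric solution exists

The solution is that of [H, GSY], and its reduction to a six-factor sum follows [GSY]. We evaluate that sum using the addition formula for the cotangent.

Let $N\ge3$ and $d=d_-$. Put $\omega_1=1-d$ and $\omega_2=1-1/d$. These are positive irrational numbers with $\omega_2-\omega_1=N$ and $\Omega:=\omega_1+\omega_2=\omega_1\omega_2$. Put $\Lambda=\mathbb Z_{\ge0}\omega_1+\mathbb Z_{\ge0}\omega_2$ and $s_a(z)=2\sin(\pi z/\omega_a)$. For integers $n$ we have $s_1(n)=(-1)^{n+1}s_2(n)$.

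We use the following standard facts about the hyperbolic gamma function $\Gamma$, the reciprocal of the double sine [B]. It is meromorphic, with poles at $-\Lambda$ and zeros at $\Omega+\Lambda$. It is positive on $(0,\Omega)$, and
$$\Gamma(z+\omega_1)=s_2(z)\Gamma(z),\qquad\Gamma(z+\omega_2)=s_1(z)\Gamma(z),\qquad\Gamma(z)\Gamma(\Omega-z)=1.$$
At each end of a vertical strip it is asymptotic to the exponential of a quadratic polynomial. If $\sum_i(\mu_i+\nu_i)=\Omega$, the hyperbolic beta integral [B, §5.6] states that
$$\int\prod_{i=1}^3\Gamma(\mu_i-z)\Gamma(\nu_i+z)\,dz=\mathrm i\sqrt{\omega_1\omega_2}\,\prod_{i,j}\Gamma(\mu_i+\nu_j).\tag{7}$$
The contour runs upward, with each $\mu_i+\Lambda$ on its right and each $-\nu_j-\Lambda$ on its left.

Put $f(z)=1/\Gamma(z+\omega_1)$, and $\phi(n)=(-1)^{n(n+N)/2}f(n)$ for integers $n$. The functional equations give
$$\phi(n+N)=\phi(n)\ \ (n\ne0),\qquad\phi(N)=d\,\phi(0),\qquad\phi(n)\phi(N-n)=-1.$$
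In particular $\phi(0)=|d|^{-1/2}$. Define $g$ on $G$ by $g(n)=-\phi(n)/\phi(0)$ for $0\le n<N$. Then $g(0)=-1$, and $g(n)g(-n)=d$ for $n\ne0$.

**Lemma 9.** *If $p,q\in G^3$ have the same sum and differ as multisets, then*
$$\sum_m\prod_ig(m-p_i)\,g(q_i-m)=\frac{d-1}{d^2}\prod_{i,j}g(q_j-p_i).\tag{8}$$

*Proof.* Some entry of one triple does not occur in the other. Using that entry to balance the sums, choose distinct integer lifts with $\sum p_i=\sum q_j$, and with $q_j<p_i$ whenever $q_j\equiv p_i$. Choose an upward contour $\mathcal C$ avoiding the integers, with $p_i+\Lambda$ on its right and $q_j-\Lambda$ on its left. Let $\chi$ be the indicator function of its right side. Put
$$K(z)=\prod_i\frac{\Gamma(z-q_i)}{\Gamma(z-p_i)},\qquad R_a(z)=\prod_i\frac{s_a(z-q_i)}{s_a(z-p_i)},\qquad\Sigma=\sum_{m\in\mathbb Z}\big(\chi(m)-\chi(m-N)\big)K(m+\omega_1).$$
Then $K(z+\omega_1)=KR_2$ and $K(z+\omega_2)=KR_1$, and $K$ has finite limits $K_\pm$ at $\pm\mathrm i\infty$. Apply the residue theorem to $K(z+\omega_1)\cot\pi z$ between $\mathcal C$ and $\mathcal C+N$. Only the poles of the cotangent contribute, so
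$$2\mathrm i\,\Sigma=\mathrm iN(K_++K_-)-\int_{\mathcal C}K\,(R_2-R_1)\cot\pi z\,dz.\tag{9}$$

Let $a_i=\cot(\pi(z-p_i)/\omega_1)$ and $b_i=\cot(\pi(z-p_i)/\omega_2)$. Partial fractions give
$$A:=1-R_1=\sum r_ia_i,\qquad B:=R_2-1=\sum r_ib_i,\qquad\sum r_i=0,$$
where $r_i=\sigma_i\big/\big(2\prod_{l\ne i}s_2(p_i-p_l)\big)$ and $\sigma_i=\prod_js_2(p_i-q_j)$. Since $1/\omega_1+1/\omega_2=1$, the addition formula gives $(a_i+b_i)\cot\pi z=a_ib_i-1$. Hence
$$(R_2-R_1)\cot\pi z=\sum r_ia_ib_i=\Big(a_3-\frac A{r_3}\Big)B+b_3A-\frac{r_1r_2}{r_3}(a_1-a_2)(b_1-b_2).$$

After multiplication by $K$, the first term is the $\omega_1$-difference of $K(a_3-A/r_3)$. The second is minus the $\omega_2$-difference of $Kb_3$. Shifting the contour crosses no pole, because $K$ vanishes on $p_i-\Lambda$. So these two terms integrate to $\mathrm i(\omega_2-\omega_1)(K_++K_-)$, which cancels the first term of (9).

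The third term, with its sign and multiplied by $K$, equals
$$-2(-1)^{p_1+p_2}\frac{\sigma_1\sigma_2}{\sigma_3}\,\Gamma(p_1-z)\Gamma(p_2-z)\Gamma(p_3+\Omega-z)\prod_j\Gamma(z-q_j).$$
Apply (7), using $s_2(n)\Gamma(n)=1/f(n)$ and $\Gamma(n+\Omega)/s_2(n)=(-1)^n/f(n)$. We obtain
$$\sum_m\big(\chi(m)-\chi(m-N)\big)\prod_i\frac{f(m-p_i)}{f(m-q_i)}=\frac{\sqrt\Omega}{\prod_{i,j}f(p_i-q_j)}.$$
Replacing $f$ by $\phi$ multiplies both sides by the same sign, $(-1)^{(\sum p_i^2-\sum q_i^2)/2}$.

The product on the left is then unchanged by $m\mapsto m+N$, unless $m$ is some $p_i$ or $q_j$. So the sum depends only on the values of $\chi$ at those six points. In each residue class we may therefore replace $\chi$ by a step function that jumps after the $q_j$ of that class and no later than its $p_i$.

The left side becomes $-\phi(0)^6$ times the left side of (8). The right side is $\sqrt\Omega\,\phi(0)^9\prod g(q_j-p_i)$. Finally, $\sqrt\Omega\,\phi(0)^3=(1-d)/d^2$. ∎

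Now define the symmetric function
$$t(u)=\frac{g(u_1)g(u_2)g(u_3)}{d(d-1)}+\frac{d-1}d\,\delta_u.$$
Substitution shows that it satisfies (Q), (J1) and (J2). The sum rule follows, as does (O) when $k=0$ or $h=0$.

For the other cases of (O), take $p_3=q_3$ in (8). Let $V(m)$ be the product of the four factors with $i\le2$. The left side of (8) is $d\sum_mV(m)-(d-1)V(p_3)$, and the right side is $-(d-1)V(p_3)$. Thus $\sum_mV(m)=0$, which is (O).

By Lemma 5, it remains to check (C) when all $k_i\ne0$. Put $p_i=s_i+k_i/2$ and $q_i=s_i-k_i/2$, with $s_i$ as in (C). If these multisets differ, (C) is exactly (8). Otherwise $n=\pm k/2$, and the left side of (C) is
$$t(k)\,\frac{(N-3)d+3}{(d-1)^2}=t(k)\,\frac{d-2}{d-1}=t(k)\,t(0,0,0),$$
which is the right side. So $t$ is a solution.

## 8. Proof of the theorem

For $N=1$, Lemma 1 gives exactly $t=-1/d$ with $d=d_\pm$. These are the Fibonacci and Lee–Yang solutions.

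For $N=3,5,7,9$ and each value of $d$, Proposition 8 gives $2,4,6,12$ symmetric solutions. None is $S_4$-invariant, since it would then be fixed by $-1\in\operatorname{Aut}G$. By Lemma 3 there are equally many $S_4$-invariant solutions. By Proposition 7 there are no others. The totals are therefore $8,16,24,48$.

For $N=3,5,7$ and $d=d_+$, the symmetric orbit is free, unitary and not real. Its dual is free, unitary and satisfies $t=\bar t$, so it is real. Their Galois conjugates are the two orbits with $d=d_-$, which are not unitary.

Only the names for $N=3$ remain. The symmetric unitary orbit satisfies (Q), so it is Izumi's solution [I], the category called $\mathcal H_2$ in [GS]. The other unitary orbit, with $t(0,0,0)=(2-\sqrt{13})/3$, is the Grossman–Snyder solution $\mathcal H_3$ [GS, EG2]. ∎
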